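\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}[theorem]{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\Res}{\mathcal R}
\newcommand{\Ob}{\mathcal O}
\newcommand{\se}{\mathsf e}
\newcommand{\ff}{\mathsf f}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Statistical solutions of hyperbolic conservation laws:\\ convergence in law without convergence of samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
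\maketitle

\begin{abstract}
Statistical solutions of conservation laws are motivated by computations in which individual approximate solutions fail to converge while their laws appear to converge. We prove that this happens. We construct a symmetric hyperbolic system in one space dimension, with a smooth flux and a quadratic entropy, and study vanishing viscosity and entropy stable finite volume approximations of an open set of Riemann problems. No sample converges. For random data with a density, the laws converge along the full sequence to a statistical solution which is the same for all these methods and is Lipschitz in the Wasserstein metric with respect to the law of the data. If a deterministic datum is perturbed by noise of amplitude $\eps\to0$, then the limit is non-atomic and independent of the noise, provided that $\eps\log(1/h)\to\infty$, where $h$ is the viscosity or the mesh scale. This threshold is sharp.
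\end{abstract}

\section{Introduction}
We consider the Cauchy problem for a system of conservation laws,
\begin{subequations}\label{eq:cl}
\begin{gather}
\partial_tU+\partial_xF(U)=0,\\
U(x,0)=\bar U(x),
\end{gather}
\end{subequations}
with unknown $U:\R\times\R_+\to\R^n$. Throughout, the flux is a gradient, $F=\nabla\Phi$. The system is then \emph{symmetric hyperbolic}, and $\frac12|U|^2$ is a strictly convex entropy with flux $\ip U{F(U)}-\Phi(U)$.

For scalar equations \cite{Kru}, and for strictly hyperbolic systems with data of small variation \cite{BB}, viscous approximations converge to a single entropy solution. Outside these classes the entropy condition need not determine the solution, even for Riemann data. Sever \cite{Sev} gave an example in one dimension, and Chiodaroli, De Lellis and Kreml \cite{CDK} did so for gas dynamics in two dimensions.

The computations of Fjordholm, K\"appeli, Mishra and Tadmor \cite{FKMT} suggested that the right object to approximate is then a probability law. Fjordholm, Lanthaler and Mishra \cite{FLM} introduced \emph{statistical solutions}, which are time-dependent probability measures on a function space, to describe such laws. The picture behind this programme has four parts.
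\begin{enumerate}[label=(\Alph*),itemsep=0pt]
\item Individual approximate solutions need not converge.
\item For random data their laws do converge, to a limit that does not depend on the approximation method.
\item The limit depends continuously on the law of the data.
\item If a deterministic datum is perturbed at random and the perturbation is then removed, the limit may remain non-atomic, and it does not depend on the perturbation.
\end{enumerate}

Well-posedness of statistical solutions is proved in \cite{FLM} for scalar equations, where the phenomena in (A) and (D) do not occur. For systems, Fjordholm, Lye, Mishra and Weber \cite{FLMW} proved subsequential convergence under assumptions on the computed solutions, as well as weak--strong uniqueness. Otherwise the evidence for (A)--(D) is numerical; see also \cite{TBM,GRS} for incompressible flow.

Property (D) is known in physics as \emph{spontaneous stochasticity}, and goes back to Lorenz \cite{Lor}; a recent survey is \cite{MM}. It has been proved for non-Lipschitz ordinary differential equations \cite{DMR} and for lattice models \cite{MR}. Failure of selection by vanishing diffusivity is known for passive scalars in prescribed rough flows \cite{CCS}. We know of no published example of a hyperbolic system with the properties (A)--(D).

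The \emph{first aim} of this paper is to construct such a system. In the variables $\xi=x/t$, $\tau=\log t$, a Riemann problem is an autonomous evolution starting at $\tau=-\infty$. We arrange that this evolution has a periodic orbit, whose frequency $\omega$ depends on the data. Each phase of the orbit is an entropy solution of the same Riemann problem.

The \emph{second aim} is to prove that the orbit attracts viscous and numerical approximations. This is the main analytical difficulty. The relative entropy method \cite{Daf,DiP} cannot do it alone, since it would give uniqueness. We correct the relative entropy by a div--curl term in the spirit of \cite{Tar}, and control low frequencies by a positivity argument.

The \emph{final aim} is to pass to the limit in law. An approximation at scale $h$ enters the orbit at a time of order $h$, and so acquires the phase $\omega\log(1/h)$, up to a constant. This phase has no limit. It equidistributes as soon as $\omega$ has a density.

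Several ideas come from elsewhere. That a limit cycle in logarithmic time produces a circle of subsequential limits was shown for ordinary differential equations by Drivas and Mailybaev \cite{DM}. The link between non-uniqueness and dynamics in similarity variables is that of Jia and \v Sver\'ak \cite{JS}. As in Tao \cite{Tao}, we choose the solutions first and the nonlinearity afterwards. Our system is built for the purpose, and we make no claim about the Euler equations.

The main theorem is stated in Section \ref{sec:main}. The system is constructed in Section \ref{sec:system}, and the stability theory is developed in Section \ref{sec:stab}. Section \ref{sec:conv} completes the proof.

\section{Approximate solutions and their laws}\label{sec:main}
In this section we fix the data and the approximation methods, and state the result.

\subsection{Preliminaries}
\begin{notation}
States are written $U=(u,p,s,w)\in\R^3\times\C^2\cong\R^7$, with real inner product $\ip\cdot\cdot$. We identify $w\in\C^2$ with $(0,0,0,w)$, and write $w\cdot\tilde w=w_1\tilde w_1+w_2\tilde w_2$. For a smooth map $G$ we put $G(U|V)=G(U)-G(V)-DG(V)(U-V)$. An unlabelled norm $\|\cdot\|$ is that of $L^2(\R)$. We let $\T=\R/2\pi\mathbb Z$. Pushforward is denoted by $\#$, and the $1$-Wasserstein distance by $W_1$.

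For $a=(U_-,U_+)$, the Riemann datum $\bar U_a$ equals $U_\pm$ for $\pm x>0$. The reference datum $a^*$ is
\[
U_-=(-6,0,1,0),\qquad U_+=(6,1,1,0).
\]
Let $\mathcal D$ be the space of functions $\bar U_a+\zeta$, where $\zeta$ is continuous, $C^1$ on $[-1,0]$ and on $[0,1]$, constant on each side of $[-1,1]$, and $\zeta(0)=0$. We fix arbitrary $T,L>0$ and put $\mathcal F=C([0,T];L^2(-L,L))$.
\end{notation}

Following \cite{FLM}, a family $(\mu_t)$ of probability measures on functions is a \textbf{statistical solution} if, for every $k$,
\[
\partial_t\int\bigotimes_{j=1}^kU(x_j)\,d\mu_t+\sum_{i=1}^k\partial_{x_i}\int U(x_1)\otimes\dots\otimes F(U(x_i))\otimes\dots\otimes U(x_k)\,d\mu_t=0
\]
in the sense of distributions, with the initial moments prescribed. Our measures live on uniformly bounded, locally integrable functions. Tensor products of a weak solution satisfy these equations \cite[Lemma 3.1]{FLM}. Hence the time marginals of any probability measure on uniformly bounded weak solutions form a statistical solution.

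\begin{definition}\label{def:methods}
Let $F$ have bounded derivatives. A \textbf{method} is a family of maps $S^h$, $h>0$, of one of the following types.
\begin{itemize}
\item[(V)] \emph{Vanishing viscosity.} $S^h\bar U$ solves $\partial_tU+\partial_xF(U)=h\partial_x^2U$ with $U(\cdot,0)=\bar U$.
\item[(F)] \emph{Finite volumes.} $S^h\bar U$ is piecewise constant on cells of length $\Delta x=\kappa h$, and
\[
\Delta x\,\dot U_j+\mathbb F(U_j,U_{j+1})-\mathbb F(U_{j-1},U_j)=0 .
\]
The initial values are the cell averages of $A_h\bar U(x)=\frac1{12h}\int_{-6h}^{6h}\bar U(x+x')\,dx'$. The numerical flux is Lipschitz, $\mathbb F(U,U)=F(U)$, and it is strictly entropy stable in the sense of Tadmor \cite{Tad}: for some $c>0$,
\[
\ip{V-U}{\mathbb F(U,V)}\le\Phi(V)-\Phi(U)-c|V-U|^2 .
\]
The ratio $\kappa$ is fixed and at most a constant $\kappa_0(\mathbb F)>0$, which is chosen in Section \ref{sec:ref}.
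\end{itemize}
\end{definition}
The Lax--Friedrichs flux $\frac12(F(U)+F(V))-\operatorname{Lip}(F)(V-U)$ is an example. In (F) the initial jump is spread over a fixed number of cells, whereas in (V) the datum is not modified. Both types commute with scaling:
\begin{equation}\label{eq:scal}
(S^h\bar U)(x,t)=\bigl(S^1[\bar U(h\,\cdot)]\bigr)(x/h,t/h).
\end{equation}

\begin{lemma}\label{lem:methods}
Let $\nu=1$ for \textup{(V)}, and $\nu=C(\mathbb F)\kappa$ for \textup{(F)}.
\begin{enumerate}[label=\textit{(\roman*)}]
\item Let $\bar U$ be piecewise Lipschitz and constant near $\pm\infty$, and let $U=S^1\bar U$. There is an $E\in L^2_{\rm loc}(\R_+;L^2)$ with $\partial_tU+\partial_x(F(U)+E)=0$ and the following property. Let $V$ be Lipschitz in $x$, with $V_t\in L^2_{\rm loc}(\R_+;L^2)$, and equal to $\bar U(\pm\infty)$ for large $\pm x$. Then $\delta=U-V$ satisfies
\begin{equation}\label{eq:rel}
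\frac d{dt}\frac{\|\delta\|^2}2+\frac{\|E\|^2}{2\nu}\le-\int\Bigl(\ip{V_x}{F(U|V)}+\ip\delta{V_t+F(V)_x}\Bigr)dx+\frac\nu2\|V_x\|^2 .
\end{equation}
\item Let $a_n\to a$, and let $\zeta_n$ be Lipschitz and constant near $\pm\infty$, with $\zeta_n(0)=0$ and $\|\zeta_n'\|\to0$. Put $Z_n=\zeta_n+A_1(\bar U_{a_n}-\bar U_a)$. Then $\|S^1(\bar U_{a_n}+\zeta_n)-S^1\bar U_a-Z_n\|\to0$, locally uniformly in $t$.
\end{enumerate}
\end{lemma}
\begin{proof}See the appendix.\end{proof}

\subsection{The main theorem}
\begin{maintheorem}\label{thm:main}
There exist a smooth flux $F=\nabla\Phi$ on $\R^7$ with bounded derivatives of all orders, a constant $\eta>0$, a neighbourhood $\Ob_0$ of $a^*$, and uniformly bounded entropy solutions $\V_{a,\theta}$ of \eqref{eq:cl} with data $\bar U_a$, for $a\in\Ob_0$ and $\theta\in\T$, with the following properties. The solutions are locally Lipschitz for $t>0$, and $\theta\mapsto\V_{a,\theta}(\cdot,t)\in L^2(-L,L)$ is injective for every $t>0$. Put $\omega(a)=\eta(1+p_-)$. For a probability measure $\bar\mu$ on $\Ob_0$, viewed as a measure on Riemann data, define the measure
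\[
\mathcal S\bar\mu=\int_{\Ob_0}\int_\T\delta_{\V_{a,\theta}}\,\frac{d\theta}{2\pi}\,d\bar\mu(a)\qquad\text{on }\mathcal F .
\]
Then every method has an open neighbourhood $\Ob\subset\Ob_0$ of $a^*$ on which the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item \emph{No sample converges.} There are $\gamma>0$ and a continuous $\Theta:\Ob\to\T$ such that, for every $a\in\Ob$,
\[
\bigl\|S^h\bar U_a-\V_{a,\,\Theta(a)+\omega(a)\log(1/h)}\bigr\|_{\mathcal F}=O(h^\gamma).
\]
In particular, the limit points of $S^h\bar U_a$ as $h\to0$ form the whole circle $\{\V_{a,\theta}\}_{\theta\in\T}$.
\item \emph{The laws converge.} If $\bar\mu$ is concentrated on $\Ob$ and the law of $p_-$ under $\bar\mu$ is absolutely continuous, then $S^h\#\bar\mu\rightharpoonup\mathcal S\bar\mu$ as $h\to0$.
\item \emph{The limit is stable.} For every $\bar\mu$, the time marginals of $\mathcal S\bar\mu$ form a statistical solution with data $\bar\mu$, and have no atoms for $t>0$. With distances measured in $\mathcal F$ and $L^2(-L,L)$ respectively,
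\[
W_1(\mathcal S\bar\mu,\mathcal S\bar\mu')\le C\,W_1(\bar\mu,\bar\mu').
\]
\item \emph{Vanishing noise has a universal non-atomic limit.} Let $a\in\Ob$, and let $\Xi$ be any random element of $\mathcal D$ such that the $p$-component of $\Xi(0-)$ has a density. Let $\eps,h\to0$. If $\eps\log(1/h)\to\infty$, then the law of $S^h(\bar U_a+\eps\Xi)$ converges weakly to $\mathcal S\delta_a$. If $\eps\log(1/h)\to0$, then all limit points of these laws are Dirac measures.
\end{enumerate}
\end{maintheorem}

\begin{remarks}~
\begin{enumerate}[label=\textit{(\roman*)}]
\item The phase $\Theta$ depends on the method. The operator $\mathcal S$ does not.
\item By (B) and the law of large numbers, Monte Carlo averages of bounded continuous observables converge in mean square as $h\to0$ and the number of samples tends to infinity, at any relative rate.
\item The limit in (B) is not the pushforward of $\bar\mu$ by a selection of one solution for each datum. The proof shows that, conditionally on the datum, the limiting phase is uniform. This is in contrast with the canonical statistical solution of a scalar law \cite{FLM}.
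\end{enumerate}
\end{remarks}

\section{A system with rotating Riemann solutions}\label{sec:system}
Each component of $U$ has its own role. The component $u$ forms a rarefaction fan, which supplies the energy. The component $w$ oscillates inside the fan, $p$ sets the frequency, and $s$ starts the oscillation.

\subsection{The base system}
Let
\[
\Phi_0=\tfrac16u^3+\tfrac12u(s^2+|w|^2)+4p^2+\tfrac16p^3 .
\]
With $v=(s,w)$, the corresponding system is
\[
u_t+\tfrac12(u^2+|v|^2)_x=0,\qquad v_t+(uv)_x=0,\qquad p_t+(8p+\tfrac12p^2)_x=0 .
\]
Where $v$ has a fixed direction, $u+|v|$ and $u-|v|$ solve Burgers' equation. For $a$ in a small neighbourhood $\Ob_0$ of $a^*$, the Riemann problem therefore has a Lipschitz solution $V^a(x/t)$. In it, $u+|v|$, $u-|v|$ and $p$ are centred rarefactions, and $v$ has the direction of $v_\pm$ for $\pm\xi>0$. This is consistent because
\[
V^a(\xi)=(\xi,p_-,0,0)\qquad\text{for }\xi\in I:=[-4,4].
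\]
The map $a\mapsto V^a$ is Lipschitz into $L^\infty$. The derivative $V^a_\xi$ is supported in $[-10,10]$ and takes values in the cone
\[
\mathcal C=\{(u',p',v'):\ |v'|\le u',\ p'\ge0\}.
\]

For $V'\in\mathcal C$ one has $\ip{V'}{\nabla\Phi_0(U|V)}\ge0$. We truncate $\Phi_0$ by setting $\Phi_\infty=\chi_\infty(|U|)\Phi_0$. Here $0\le\chi_\infty\le1$ is smooth and compactly supported, equals $1$ on $[0,R_0]$, and satisfies $|\varsigma\chi_\infty'(\varsigma)|\le1/R_0$. For $|V|\le10$,
\[
\nabla\Phi_\infty(U|V)=\chi_\infty\nabla\Phi_0(U|V)-(1-\chi_\infty)\bigl(\nabla\Phi_0(V)+D^2\Phi_0(V)(U-V)\bigr)+\Phi_0\nabla\chi_\infty ,
\]
and the last two terms are $O(|U-V|^2/R_0)$. We fix $R_0$ so large that
\begin{equation}\label{eq:base}
\ip{V'}{\nabla\Phi_\infty(U|V)}\ge-\tfrac1{16}|U-V|^2\qquad(U\in\R^7,\ |V|\le10,\ V'\in\mathcal C,\ |V'|\le4).
\end{equation}

\subsection{A linear system with a neutral mode}
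Let $Z=[-\frac12,\frac12]$. Choose a smooth function $\lambda$ which is positive on $(-3,3)$, zero elsewhere, equal to $1$ on $Z$, and satisfies $|\lambda'|\le\frac12$. Choose a smooth $\beta$ which is $0$ to the left of $Z$, is $\pi/2$ to the right of $Z$, and has $\beta'>0$ inside $Z$. Put
\[
\varphi(\xi)=\tfrac14+\int_{-\infty}^\xi\sin2\beta,\qquad\alpha=\varphi+\beta-\tfrac\pi2,\qquad R(\xi)=\exp\int_0^\xi\frac{\cos2\beta}\lambda ,
\]
with $R=0$ outside $(-3,3)$. Then $\frac14\le\varphi\le\frac54<\frac\pi2$. The derivative $\alpha'$ is positive inside $Z$ and zero elsewhere. Since $\lambda'\to0$ at $\pm3$, we have $\log(1/\lambda)=o(|\log R|)$ there. Hence $R\lambda^{-k}\to0$ for every $k$, and $R$ is smooth.

Let $J$ be the rotation by $\pi/2$, and let $e_+=(\cos\alpha,\sin\alpha)$, $e_-=Je_+$. Define
\[
B_0=\lambda(e_+\otimes e_+-e_-\otimes e_-),\qquad r=(r_1,r_2)=R(\cos\varphi,\sin\varphi)=r_+e_++r_-e_- ,
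\]
where $r_+=R\sin\beta$ and $r_-=R\cos\beta$. From $\lambda r'=\cos2\beta\,r+\sin2\beta\,Jr$ we get $\lambda r'=-r_+e_++r_-e_-$. Since $JB_0=-B_0J$, it follows that
\begin{equation}\label{eq:B0}
B_0r'=-r,\qquad B_0Jr'=Jr,\qquad B_0'=\lambda'(e_+\otimes e_+-e_-\otimes e_-)+2\alpha'JB_0 .
\end{equation}
Thus $r'$ is a steady solution of $w_\tau+(B_0w)_\xi+w=0$, and this equation conserves
\[
\ell(w)=\frac1N\int Jr\cdot w\,d\xi,\qquad N=\int Jr\cdot r'=\int R^2\varphi'>0 .
\]
For $\omega\in\R$ let
\[
Y_\omega=\bigl(r_1'r_1^{i\omega},\ r_2'r_2^{i\omega}\bigr).
\]
This function is smooth in $(\xi,\omega)$ and supported in $[-3,3]$. Moreover $Y_0=r'$ and $\ell(Y_0)=1$.

\subsection{The flux}
We use a small parameter $\eta$, together with $\rho=\eta^3$ and $0<\sigma\le\eta\rho^2$. First $\eta$ is fixed, small enough for all the estimates below. Then $\sigma$ is fixed in Section \ref{sec:ref}. Constants denoted by $C$ or implied by $O(\cdot)$ are independent of $\eta$ and $\sigma$, unless a subscript says otherwise.

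Let $\omega(p)$ be $\eta$ times a fixed smooth compactly supported function which equals $1+p$ for $|p|\le\frac12$. Define the Hermitian matrix
\[
B(u,p)=\mathsf DB_0(u)\mathsf D^*,\qquad\mathsf D=\operatorname{diag}\bigl((\cos\varphi(u))^{i\omega(p)},(\sin\varphi(u))^{i\omega(p)}\bigr).
\]
Then $B-B_0$ and its derivatives are $O(\eta)$. We fix the following smooth functions.
\begin{itemize}[itemsep=0pt]
\item $0\le\chi\le1$ equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.
\item $H$ is compactly supported, and $H(\varsigma)=\frac14(\varsigma-1)^2$ on $[0,4]$.
\item $m\ge0$ is supported in $(-2,-1)$, and $\int m=N\cot\frac14$.
\item $\psi\ge0$ is supported in $(1,2)$, and $\int\psi(\varsigma)\,d\varsigma/\varsigma=1$.
\item $b=NJr'/\|r'\|^2$, and $\Gamma$ is a primitive of $-\frac12(|r'|^2+r'\cdot B_0'r')$.
\end{itemize}
The potential of the flux is
\begin{equation}\label{eq:Phi}
\Phi=\Phi_\infty+\Psi+Q+K+\sigma^2\Gamma(u),
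\end{equation}
where
\begin{gather*}
\Psi=\tfrac12\chi(|w|/\rho)\ip{B(u,p)w}w,\qquad
Q=\eta\sigma^2m(u)\,H\Bigl(\frac{|w_1|^2}{\sigma^2r_1'(u)^2}\Bigr),\\
K=\sigma\ip{b(u)}w\,\psi(s/\rho)\,\chi(|w|/\rho).
\end{gather*}
The term $\Psi$ creates the oscillation, $Q$ stabilizes its amplitude, $K$ starts it, and $\Gamma$ cancels its effect on $u$. For $j=1,2,3$,
\begin{equation}\label{eq:der}
|D^j\Psi|\le C\rho^{2-j},\qquad|D^jQ|\le C\eta\sigma^{2-j},\qquad|D^jK|\le C\sigma\rho^{1-j}.
\end{equation}
The same bounds hold after one further derivative in $u$ or $p$. Therefore $|DF|\le C$, and the components $F_u,F_p,F_s$ have second derivatives bounded by $C$. Moreover, $\nabla(\Phi-\Phi_\infty)$ is $O(\rho)$ and vanishes for $|u|\ge3$.

\subsection{Rotating solutions}
In similarity variables, \eqref{eq:cl} reads $\Res[V]:=V_\tau-\xi V_\xi+F(V)_\xi=0$. Let $M_\omega=\bigl((mY_{\omega,1}/r_1'^2)',0\bigr)$. Since $r_2'/r_1'=\tan\frac14$ on the support of $m$, integration by parts gives $\ell(M_0)=1$.

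\begin{lemma}\label{lem:res}
Let $a\in\Ob_0$ and $\omega=\omega(p_-)$. Let $z(\tau)\in\C$ be absolutely continuous with $|z|\le2$, and put $y=|z|^2-1$. Then
\[
\Res[V^a+\sigma zY_\omega]=\sigma\bigl[(\dot z-i\omega z)Y_\omega+\eta yzM_\omega\bigr]+O(\sigma^2|y|),
\]
and this function is supported in $|\xi|\le3$.
\end{lemma}
\begin{proof}
For $|\xi|>3$ the residual is that of the base system, which is zero. For $|\xi|\le3$ the state is $(\xi,p_-,0,w)$ with $w=\sigma zY_\omega$. Near this state $\chi=1$ and $K=0$.

We have $Y_\omega=R^{i\omega}\mathsf Dr'$. By \eqref{eq:B0}, $BY_\omega=-(r_1^{1+i\omega},r_2^{1+i\omega})$, and so $(BY_\omega)'=-(1+i\omega)Y_\omega$. Since
\[
F_w=\xi w+Bw+\eta y\,m\,(w_1/r_1'^2,0),
\]
the $w$-component of the residual is as stated.

Differentiating $\mathsf D$ in $B=\mathsf DB_0\mathsf D^*$ produces a term $i\mathsf D[\Lambda,B_0]\mathsf D^*$ with $\Lambda$ real and diagonal. The commutator is real and antisymmetric, and $\mathsf D^*w$ is a complex multiple of a real vector. The quadratic form of this term therefore vanishes at $w$. Hence $\partial_p\Psi=0$ and $\partial_u\Psi=\frac12\sigma^2|z|^2r'\cdot B_0'r'$. It follows that $F_p$ is constant, that $F_s=0$, and that
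\[
F_u=\tfrac12\xi^2+\tfrac12\sigma^2y\,(|r'|^2+r'\cdot B_0'r')+\partial_uQ .
\]
Finally, $\partial_uQ=O(\sigma^2|y|)$ in $C^1$ with respect to $\xi$, because $H(1)=H'(1)=0$.
\end{proof}

Taking $z=e^{i(\theta+\omega\tau)}$, we obtain the exact solutions
\begin{equation}\label{eq:V}
\V_{a,\theta}(x,t)=V^a(x/t)+\sigma e^{i\theta}\,t^{i\omega}\,Y_\omega(x/t),\qquad\omega=\omega(p_-).
\end{equation}
They are bounded, are locally Lipschitz for $t>0$, and tend to $\bar U_a$ in $L^2$ as $t\to0$. Hence they are entropy solutions. They are distinct for distinct $\theta$, because $Y_\omega(0)\neq0$.

\section{Stability of the rotating solutions}\label{sec:stab}
We first show that the linear system has no other neutral or growing mode. We then combine this with a corrected relative entropy inequality.

\subsection{Decay for the linear system}
Let $\mathcal T_\tau$ be the solution operator of
\begin{equation}\label{eq:lin}
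W_\tau+B_0W_\xi+W=0\qquad\text{on }I .
\end{equation}
No boundary condition is needed, since $B_0$ vanishes near $\partial I$. Integration along characteristics gives $\|\mathcal T_\tau\|_{L^1\to L^1}\le Ce^{C\tau}$. By \eqref{eq:B0}, the quantity $\int Jr'\cdot W$ is conserved.

\begin{lemma}\label{lem:lin}
The function
\[
\varpi(\tau)=\sup\Bigl\{\|\mathcal T_\tau W_0\|_{L^1(I)}:\ \|W_0\|_{H^1(I)}\le1,\ \int Jr'\cdot W_0=0\Bigr\}
\]
is bounded and tends to $0$ as $\tau\to\infty$.
\end{lemma}
\begin{proof}
We may take $W$ real. Writing $W=W_+e_++W_-e_-$ turns \eqref{eq:lin} into
\[
\partial_\tau W_\pm\pm\lambda\partial_\xi W_\pm+W_\pm=\alpha'W_\mp .
\]
Since $\alpha'\ge0$, this system preserves order, and $r_\pm$ is a steady solution. On the compact set $\{\alpha'\ge\frac12\}$ both $r_+$ and $r_-$ are positive. Hence $e^{-\tau/2}+C(1-e^{-\tau/2})r_\pm$ is a supersolution for large $C$, and
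\begin{equation}\label{eq:super}
|W_\pm(\xi,\tau)|\le\|W_0\|_{L^\infty}\bigl(e^{-\tau/2}+Cr_\pm(\xi)\bigr).
\end{equation}
So $\mathcal T_\tau$ is uniformly bounded on $C(I)$. The unit ball of $H^1(I)$ is precompact in $C(I)$. It therefore suffices to show that $W\to0$ uniformly for each smooth $W_0$ with $\int Jr'\cdot W_0=0$.

For such data $W_\tau$ is also a bounded solution, so $W$ is Lipschitz on $Z\times\R_+$. Let $\Omega$ be the set of locally uniform limits on $Z\times\R$ of $W(\cdot,\tau_n+\cdot)$, with $\tau_n\to\infty$. This set is compact and invariant under time translation. For an element of $\Omega$, the ratios $q_\pm=W_\pm/r_\pm$ are bounded by \eqref{eq:super}, and
\[
r_\pm(\partial_\tau q_\pm\pm\partial_\xi q_\pm)=\alpha'r_\mp(q_\mp-q_\pm).
\]
We have $\lambda Jr'\cdot W=-(r_-W_++r_+W_-)$. Outside $Z$ one of $r_\pm$ vanishes, so by \eqref{eq:super} the contribution of $I\setminus Z$ to the conserved integral tends to zero. Thus $\int_Zr_+r_-(q_++q_-)=0$.

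We now use a generalized relative entropy, as in \cite{MMP}. The product $r_+r_-$ vanishes on $\partial Z$, and $(r_+r_-)'=\alpha'(r_-^2-r_+^2)$ on $Z$. Hence
\[
\mathcal H(\tau)=\int_Zr_+r_-(q_+^2+q_-^2)\qquad\text{satisfies}\qquad\mathcal H'=-\int_Z\alpha'R^2(q_+-q_-)^2 .
\]
Choose an element of $\Omega$ which maximizes $\mathcal H(0)$. Then $\mathcal H$ is constant for $\tau\le0$, so $q_+=q_-$ there. By the two transport equations this common value is constant, and by the integral constraint it is zero. Therefore $\Omega=\{0\}$, and $W\to0$ on $Z$. Outside $Z$ each component is transported, with damping, from $\partial Z$ or from $\tau=0$. So it also tends to zero uniformly.
\end{proof}

\subsection{A pointwise inequality}
\begin{definition}
A \textbf{background} is a locally Lipschitz function $V^0=(u^0,p^0,s^0,w^0)$ of $(\xi,\tau)$ such that
\begin{align*}
&|V^0|\le9,\qquad|V^0_\xi|\le3,\qquad\operatorname{dist}(V^0_\xi,\mathcal C)\le\eta&&\text{on }\R,\\
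&|u^0|\ge\tfrac72&&\text{on }\R\setminus I,\\
&|u^0-\xi|+|V^0_\xi-(1,0,0,0)|\le\eta,\qquad|w^0|+|w^0_\xi|\le\sigma&&\text{on }I .
\end{align*}
\end{definition}

Let $V^0$ be a background, let $\omega\in[\eta/2,2\eta]$ and $|z|\le2$, and put $V=V^0+\sigma zY_\omega$. For a state $U$ we write
\[
\delta=U-V,\qquad P=\tfrac12|\delta|^2+\ip{V_\xi}{F(U|V)},\qquad G=F_w(U)-F_w(V)-\xi\delta_w .
\]
The function $P$ is the dissipation of relative entropy in similarity variables. It has no sign, but the next lemma identifies its bad part. No smallness of $\delta$ is required.

\begin{lemma}\label{lem:point}
For all $U\in\R^7$,
\begin{align}
|G|\le C|\delta|,\qquad|G-B_0\delta_w|&\le C\eta|\delta|+C|\delta|^2/\rho&&\text{on }I,\label{eq:G}\\
P-\alpha'\ip{JG}{\delta_w}&\ge\tfrac18|\delta|^2&&\text{on }\R.\label{eq:coer}
\end{align}
\end{lemma}
\begin{proof}
Let $\xi\in I$. Then $|V_w|\le C\sigma$. At $V$ we have $B=B_0(\xi)+O(\eta)$ and $\partial_uB=B_0'(\xi)+O(\eta)$. By \eqref{eq:der}, $\nabla Q$ and $\nabla K$ have Lipschitz constants $O(\eta)$. Taylor's formula for $\nabla_w(\Phi_\infty+\Psi)$ now gives \eqref{eq:G}.

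The vector $V_\xi$ is within $C\eta$ of $(1,0,0,0)$, and its $w$-component is $O(\sigma)$. So \eqref{eq:der} gives
\[
\ip{V_\xi}{\nabla(\Phi-\Phi_\infty)(U|V)}=(\partial_u\Psi)(U|V)+O(\eta|\delta|^2).
\]
We claim that, with $\chi=\chi(|w|/\rho)$ and some real number $c$,
\begin{equation}\label{eq:claim}
(\partial_u\Psi)(U|V)=\tfrac12\chi\ip{B_0'\delta_w}{\delta_w}+O(\eta|\delta|^2),\qquad G=\chi B_0\delta_w+c\,\delta_w+O(\eta|\delta|).
\end{equation}
The gradient $\nabla_w\Phi_\infty$ is a real Lipschitz function times $w$. Its contribution to $G$ is thus a real multiple of $\delta_w$, up to $O(\sigma|\delta|)$. It remains to consider $\Psi$.

If $|w|\le\rho$, then $\Psi=\frac12\ip{Bw}w$ on the segment from $V$ to $U$. Expand in $w=V_w+\delta_w$, and replace $B(u,p)$ and $\partial_uB(u,p)$ by their values at $V$. As $|\delta_w|\le2\rho$, the errors in the two formulas are $O(\rho|\delta|^2)$ and $O(\rho|\delta|)$.

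If $|w|>\rho$, then $|\delta|\ge\rho/2$. All terms containing $V_w$, including the Taylor polynomials at $V$, are then $O(\sigma|\delta|^2/\rho)$ in the first formula and $O(\sigma|\delta|/\rho)$ in the second. The coefficients can be frozen at $V$ as before, because $\chi=0$ for $|w|\ge2\rho$. The derivative of $\chi$ contributes to $\nabla_w\Psi$ a bounded real multiple of $w$. This proves \eqref{eq:claim}.

Now $\ip{J\delta_w}{\delta_w}=0$. By the last identity in \eqref{eq:B0}, the terms containing $\alpha'$ therefore cancel:
\[
(\partial_u\Psi)(U|V)-\alpha'\ip{JG}{\delta_w}\ge-\tfrac12|\lambda'||\delta_w|^2-C\eta|\delta|^2 .
\]
With \eqref{eq:base}, the left side of \eqref{eq:coer} is at least $(\frac12-\frac1{16}-\frac14-C\eta)|\delta|^2$.

Finally let $\xi\notin I$. Then $\alpha'=0$, and $\nabla(\Phi-\Phi_\infty)$ vanishes near $V$. At $U$ it is $O(\rho)$, and it vanishes unless $|\delta|\ge\frac12$. So \eqref{eq:coer} follows from \eqref{eq:base}.
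\end{proof}

\subsection{The modulated estimate}
From now on $\|\cdot\|$ is taken in the variable $\xi$, unless stated otherwise. Let $U(\xi,\tau)$ be a function with $U-V^0$ continuous in $\tau$ with values in $L^2$. We choose $z$ so that $\ell(\delta_w)=0$, and put
\[
z=\frac{\ell(U_w-w^0)}{\sigma\,\ell(Y_\omega)},\qquad y=|z|^2-1,\qquad X=\frac{\|\delta\|}\sigma .
\]

\begin{definition}\label{def:contr}
$U$ is \textbf{controlled} by $V^0$ with error $\ff(\tau)\ge0$ if $z\in H^1_{\rm loc}$ and, as long as $|z|\le2$, there are $E$ and $f$ such that
\begin{gather}
\delta_\tau+\delta+\bigl(F(U)-F(V)-\xi\delta+E\bigr)_\xi=-\Res,\label{eq:E1}\\
\frac d{d\tau}\frac{\|\delta\|^2}2+\eta^{-2}\|E\|^2\le-\int\bigl(P+\ip\delta\Res\bigr)d\xi+\sigma^2\ff^2,\label{eq:E2}\\
\Res=\sigma\bigl[(\dot z-i\omega z)Y_\omega+\eta yzM_\omega+f\bigr],\qquad\|f\|\le\eta^2|y|+\ff.\label{eq:E3}
\end{gather}
\end{definition}

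\begin{lemma}\label{lem:step}
There is a $T_0\ge1$, independent of $\eta$ and $\sigma$, with the following property. Let $U$ be controlled on an interval of length at most $T_0$, on which $X\le1/\eta$ and $|z|\le2$. Let $X_0$ be the initial value of $X$, and let $d_0=\sup(\eta|y|+\ff)$ over the interval. Then $\sup X\le C(X_0+d_0)$, and
\begin{equation}\label{eq:ode}
\dot z=i\omega z-\eta k\,yz-\frac{\ell(f_w)}{\ell(Y_\omega)}+\mathsf r,\qquad\int|\mathsf r|\,d\tau\le C\eta(X_0+d_0),
\end{equation}
where $k=\ell(M_\omega)/\ell(Y_\omega)=1+O(\eta)$. If the length is $T_0$, then the final value of $X$ is at most $\frac14X_0+Cd_0$.
\end{lemma}
\begin{proof}
Let the interval start at $\tau=0$, and put $\se=\|E\|/\sigma$. Until $T_0$ is chosen, constants depending on it are written $C_{T_0}$.

\emph{Step 1: the amplitude equation.} Since $\|\delta\|/\rho\le\sigma/(\eta\rho)\le\eta$, the bound \eqref{eq:G} gives
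\begin{equation}\label{eq:N}
\|G-B_0\delta_w\|_{L^1(I)}\le C\sigma\eta X .
\end{equation}
By \eqref{eq:B0}, $\ell((B_0\delta_w)_\xi)=-\ell(\delta_w)=0$. Applying $\ell$ to the $w$-component of \eqref{eq:E1} therefore gives $|\ell(\Res_w)|\le C\sigma(\eta X+\se)$. By \eqref{eq:E3}, this is the equation in \eqref{eq:ode} with $|\mathsf r|\le C(\eta X+\se)$. Consequently
\[
\|\Res\|\le C\sigma\mathsf n,\qquad\mathsf n:=\eta X+\se+d_0 .
\]
Lemma \ref{lem:point} implies $P\ge-C|\delta|^2$. So \eqref{eq:E2} yields $(X^2)'+\eta^{-2}\se^2\le C(X^2+d_0^2)$. Hence
\begin{equation}\label{eq:crude}
\sup X\le C_{T_0}(X_0+d_0),\qquad\int(\eta X+\se)\,d\tau\le C_{T_0}\eta(X_0+d_0).
\end{equation}

\emph{Step 2: low frequencies.} Let $W$ and $\tilde\Res$ be the primitives on $I$ of $\delta_w/\sigma$ and $\Res_w/\sigma$ with zero mean on $(-4,-3)$. By \eqref{eq:E1},
\begin{equation}\label{eq:W}
W_\tau+W+\frac{G+E_w}\sigma=\int_{-4}^{-3}\frac{G+E_w}\sigma\,d\xi-\tilde\Res .
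\end{equation}
As $B_0=0$ on $(-4,-3)$, the right side is bounded by $C\mathsf n$, by \eqref{eq:N}. Using \eqref{eq:N} once more, we see that $W$ solves \eqref{eq:lin} with a source of $L^1$ norm at most $C\mathsf n$. Also $\|W\|_{H^1(I)}\le CX$ and $\int Jr'\cdot W=-N\ell(\delta_w)/\sigma=0$. Duhamel's formula and \eqref{eq:crude} give
\begin{equation}\label{eq:WL1}
\|W(\tau)\|_{L^1}\le\bigl(C\varpi(\tau)+C_{T_0}\eta\bigr)X_0+C_{T_0}d_0 .
\end{equation}

\emph{Step 3: high frequencies.} Put $\mathcal K=-\frac12\int\alpha'\ip{JW}{W_\xi}\,d\xi$. By \eqref{eq:W}, $W$ belongs to $H^1$ in $(\xi,\tau)$. The identity
\[
\mathcal K'=-\int\alpha'\ip{JW_\tau}{W_\xi}+\frac12\int\alpha''\ip{JW}{W_\tau}
\]
holds for smooth $W$, and hence for ours by density. Inserting \eqref{eq:W} gives
\[
\mathcal K'\le\sigma^{-2}\int\alpha'\ip{JG}{\delta_w}+CX\bigl(\|W\|_{L^\infty}+\mathsf n\bigr).
\]
Add this to \eqref{eq:E2} and use \eqref{eq:coer}. The functional $\mathcal E=\frac12X^2+\mathcal K$ then satisfies
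\[
\mathcal E'\le-\tfrac18X^2-\eta^{-2}\se^2+CX\bigl(\|W\|_{L^\infty}+\mathsf n\bigr)+d_0^2 .
\]
For every $\iota>0$ we have $\|W\|_{L^\infty}\le\iota X+C_\iota\|W\|_{L^1}$. Also $|\mathcal K|\le CX\|W\|_{L^\infty}$. Hence, with a fixed $c>0$,
\[
\mathcal E\le CX^2,\qquad X^2\le4\mathcal E+C\|W\|_{L^1}^2,\qquad\mathcal E'\le-c\,\mathcal E+C\|W\|_{L^1}^2+Cd_0^2 .
\]
Together with \eqref{eq:WL1}, this gives
\[
X(T_0)^2\le\Bigl(Ce^{-cT_0}+C\varpi(T_0)^2+C\int_0^{T_0}e^{-c(T_0-\tau)}\varpi(\tau)^2d\tau+C_{T_0}\eta^2\Bigr)X_0^2+C_{T_0}d_0^2 .
\]
By Lemma \ref{lem:lin}, the bracket is at most $\frac1{16}$ if we first take $T_0$ large and then $\eta$ small.
\end{proof}

\subsection{Attraction with asymptotic phase}
\begin{proposition}\label{prop:attr}
Let $U$ be controlled on $[\tau_0,\tau_1)$ with error
\[
\ff(\tau)\le\eta e^{-(\tau-\tau_0)/2}+\iota e^{-(\tau_1-\tau)/2},\qquad0\le\iota\le\eta ,
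\]
where $\tau_1=\infty$ is allowed if $\iota=0$. Suppose that $X(\tau_0)\le\eta^{-1/2}$ and $|y(\tau_0)|\le\frac14$. Then $|y|\le\frac12$ throughout. Moreover, there is a $\gamma=\gamma(\eta)\in(0,\frac12)$ such that $\vartheta=\arg z-\omega\tau$ satisfies
\[
X(\tau)+|y(\tau)|+|\vartheta(\tau')-\vartheta(\tau)|\le C_\eta\bigl(e^{-\gamma(\tau-\tau_0)}+\iota\bigr),\qquad\tau_0\le\tau\le\tau'<\tau_1 .
\]
\end{proposition}
\begin{proof}
We work on the maximal interval on which $X<1/\eta$ and $|y|<\frac12$. Let $X_n$ and $y_n$ be the values of $X$ and $|y|$ at $\tau_0+nT_0$, and let $\ff_n$ be the supremum of $\ff$ over the next step. By \eqref{eq:ode},
\[
\dot y=-2\eta(\operatorname{Re}k)|z|^2y+O\bigl(\eta^2|y|+\ff+|\mathsf r|\bigr),
\]
and the damping rate is at least $\eta/2$. Over one step we thus have $\sup|y|\le(1+C\eta^2)y_n+C(\eta X_n+\ff_n)$. Lemma \ref{lem:step} now gives
\begin{align*}
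y_{n+1}&\le e^{-\eta/2}y_n+C_1(\eta X_n+\eta^2y_n+\ff_n),\\
X_{n+1}&\le\tfrac12X_n+C_1(\eta y_n+\ff_n).
\end{align*}
Therefore $L_n=y_n+4C_1\eta X_n$ satisfies
\[
L_{n+1}\le(1-\eta/4)L_n+C\ff_n .
\]
Since $\sum\ff_n\le C\eta$, we obtain $|y|\le\frac14+C\eta^{1/2}$ and $X\le C\eta^{-1/2}$. So the maximal interval is all of $[\tau_0,\tau_1)$.

Solving the recursion gives
\[
X+|y|\le C_\eta\bigl(e^{-\gamma(\tau-\tau_0)}+\iota e^{-(\tau_1-\tau)/2}\bigr).
\]
By \eqref{eq:ode}, the variation of $\vartheta$ over one step is at most $C(X_n+y_n+\ff_n)$. Summing over the steps finishes the proof.
\end{proof}

\section{Convergence of statistical solutions}\label{sec:conv}
By \eqref{eq:scal}, the limit $h\to0$ is a long-time limit for $S^1$. For solutions of $S^1$ we use the variables
\[
\tau=\log(1+t),\qquad\xi=x/(1+t).
\]
In these variables, Lemma \ref{lem:methods}\textit{(i)} gives \eqref{eq:E1} and \eqref{eq:E2} with $\Res=\Res[V]$, provided that
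\begin{equation}\label{eq:cons}
e^\tau\ge2\nu\eta^{-2},\qquad\ff^2\ge\tfrac12\nu\sigma^{-2}e^{-\tau}\|V_\xi\|^2 .
\end{equation}
The conservation law also shows that $z\in H^1_{\rm loc}$.

\subsection{The reference datum}\label{sec:ref}
We must show that $U=S^1\bar U_{a^*}$ enters the basin of the periodic orbit. For (V), the condition \eqref{eq:cons} with a small $\ff$ holds only at very late times. We therefore compare $U$ with an exact solution of the viscous base system.

\begin{lemma}\label{lem:back}
For \textup{(V)}, let $V^0$ solve $V_t+\nabla\Phi_0(V)_x=V_{xx}$ with data $\bar U_{a^*}$. For \textup{(F)}, let $V^0$ solve $V_t+\nabla\Phi_0(V)_x=0$ with data $A_1\bar U_{a^*}$. In both cases $w^0=0$ and $c/(1+t)\le s^0\le1$. The $x$-derivatives of $u^0\pm s^0$ and $p^0$ lie between $0$ and $\min(Ct^{-1/2},t^{-1})$. As $\tau\to\infty$ we have $\|V^0-V^{a^*}\|\to0$ and, in $C^1(I)$,
\[
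u^0=\xi+O(e^{-\tau}),\qquad p^0=O(e^{-\tau}),\qquad s^0=g(\xi)e^{-\tau}+O(e^{-2\tau}),
\]
where $g$ is smooth and positive.
\end{lemma}
\begin{proof}See the appendix.\end{proof}

\begin{proposition}\label{prop:entry}
One can choose $\sigma$, and then $\kappa_0(\mathbb F)$ for each $\mathbb F$, such that the following holds for every method. For $U=S^1\bar U_{a^*}$, with background $V^{a^*}$ and $\omega=\eta$, both $X$ and $y$ tend to $0$ as $\tau\to\infty$.
\end{proposition}
\begin{proof}
We use the function $V^0$ of Lemma \ref{lem:back}. This suffices, since $\|V^0-V^{a^*}\|\to0$ and $z$ is the same for the two backgrounds.

For (V) we use the following identity in place of \eqref{eq:rel}. If $V_t+F(V)_x-V_{xx}=\mathcal Q$ and $\delta=U-V$, then in the variable $x$,
\begin{equation}\label{eq:visc}
\frac d{dt}\frac{\|\delta\|^2}2+\|\delta_x\|^2=-\int\bigl(\ip{V_x}{F(U|V)}+\ip\delta{\mathcal Q}\bigr)dx .
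\end{equation}
It follows from $\partial_x\Phi(U|V)=\ip{\delta_x}{F(U)-F(V)}+\ip{V_x}{F(U|V)}$.

\emph{Step 1: before the oscillation starts.} Let $e^{\tau_0}=\eta^{-2}$. For $\tau\le\tau_0$ we have $s^0\ge c\eta^2>2\rho$, so $K$ vanishes near $V^0$. Since $w^0=0$, the difference $F(V^0)-\nabla\Phi_0(V^0)$ is $\sigma^2$ times a smooth function of $u^0$, with bounded derivative. The term $\ip{V^0_x}{F(U|V^0)}$ involves only $F_u,F_p,F_s$, so it is at most $C|V^0_x||U-V^0|^2$ in modulus. Gronwall's lemma, applied to \eqref{eq:visc} or \eqref{eq:rel} with $V=V^0$, gives at $\tau=\tau_0$
\[
\|U-V^0\|\le C_\eta\sigma^2\quad\text{for (V)},\qquad\|U-V^0\|\le C_\eta(\sigma^2+\kappa+\sqrt\nu)\quad\text{for (F)}.
\]
We now fix $\sigma$, and then $\kappa_0(\mathbb F)$, so that these bounds are at most $\eta^2\sigma$. For (F) we also require $\sqrt\nu\le\eta^2\sigma$. Then $X(\tau_0)+|z(\tau_0)|\le C\eta^2$.

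\emph{Step 2: the residual.} For $\tau\ge\tau_0$, Lemma \ref{lem:back} shows that $V^0$ is a background. For (V), we put $E=-e^{-\tau}\delta_\xi$ and $\Res=\Res[V]-e^{-\tau}V_{\xi\xi}$. Then \eqref{eq:visc} gives \eqref{eq:E1} and \eqref{eq:E2}, with no restriction on $\ff$. For (F) we use \eqref{eq:cons}, which holds if $\ff\ge C\eta^2e^{-\tau/2}$.

In both cases $\Res$ vanishes outside $I$. On $I$, the difference $F(V)-\nabla\Phi_0(V^0)-\nabla K(V)$ is $\sigma$ times a smooth function of $(\xi,u^0,p^0,z)$ with uniformly bounded derivatives. Replacing $(u^0,p^0)$ by $(\xi,0)$ changes it by $O(\sigma e^{-\tau})$ in $C^1(I)$. The viscous term acting on $\sigma zY_\omega$ is also $O(\sigma e^{-\tau})$.

The term $\nabla K(V)$ vanishes unless $\rho<s^0<2\rho$. It thus vanishes outside a $\tau$-interval of bounded length, which lies in $(\tau_0,\tau_K)$ with $e^{\tau_K}=C/\rho$. Its $w$-component is $\sigma b(u^0)\psi(s^0/\rho)$, and its other components are $O(\sigma^2/\rho)$ in $C^1(I)$. Lemma \ref{lem:res} therefore gives the formula in \eqref{eq:E3} with
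\[
f=\bigl(b(u^0)\psi(s^0/\rho)\bigr)_\xi+O\bigl(e^{-\tau}+\sigma|y|+\tfrac\sigma\rho\mathbf 1_{\tau<\tau_K}\bigr).
\]
So $U$ is controlled, with $\ff\le C$ for $\tau<\tau_K$ and $\ff\le\eta e^{-(\tau-\tau_K)/2}$ for $\tau\ge\tau_K$.

\emph{Step 3: the start of the oscillation.} On $[\tau_0,\tau_K]$, Lemma \ref{lem:step} gives $X\le C$ as long as $|z|\le2$. By the definition of $b$ and Lemma \ref{lem:back},
\[
-\frac{\ell(f_w)}{\ell(Y_\omega)}=\mathsf k(\tau)+O(\eta),\qquad\mathsf k(\tau)=\frac1{\|r'\|^2}\int|r'(\xi)|^2\,\psi\Bigl(\frac{g(\xi)e^{-\tau}}\rho\Bigr)d\xi .
\]
Here $\mathsf k\ge0$. By the normalization of $\psi$ we have $\int_{\tau_0}^{\tau_K}\mathsf k=1$, whatever $g$ is. Since $\tau_K-\tau_0=\log(C/\eta)$, equation \eqref{eq:ode} gives
\[
z(\tau)=\int_{\tau_0}^\tau\mathsf k+O\bigl(\eta\log(1/\eta)\bigr).
\]
Hence $|z|$ stays below $2$, and $|y(\tau_K)|\le\frac14$, $X(\tau_K)\le C$. Proposition \ref{prop:attr} on $[\tau_K,\infty)$ completes the proof.
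\end{proof}

The system is now fixed, and from here on constants may depend on it and on the method.

\subsection{Nearby data}
Let $\bar U_a+\zeta\in\mathcal D$ with $a\in\Ob_0$, and let $h\le1$. We consider
\[
U=S^1\bigl(\bar U_a+\zeta(h\,\cdot)\bigr),\qquad V^0=V^a(\xi)+\zeta(he^\tau\xi),\qquad\omega=\omega(p_-),
\]
for $\tau<\tau_1=\log(1+T/h)$. If $\zeta=0$, we take $\tau_1=\infty$.

If $\|\zeta'\|_{L^\infty}$ is small, depending on $T$, then $V^0$ is a background. The added term $\zeta$ is annihilated by $\partial_\tau-\xi\partial_\xi$. It therefore changes the residual of Lemma \ref{lem:res} by $(F(V)-F(V-\zeta))_\xi$. The function $(V-\zeta)_\xi$ is bounded and supported in $|\xi|\le10$, where $|\zeta|\le10\|\zeta'\|_{L^\infty}he^\tau$. So this change has norm at most $C_T\|\zeta'\|_{L^\infty}(he^\tau)^{1/2}$. By \eqref{eq:cons}, $U$ is controlled for all large $\tau$, with
\[
\ff=Ce^{-\tau/2}+C_T\|\zeta'\|_{L^\infty}e^{-(\tau_1-\tau)/2}.
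\]

Using Proposition \ref{prop:entry}, fix $\tau_*$ so large that the first condition in \eqref{eq:cons} holds, that $Ce^{-\tau_*/2}\le\eta$, and that the reference solution has $X(\tau_*)<1$ and $|y(\tau_*)|<\frac14$.

Lemma \ref{lem:methods}\textit{(ii)} gives the following continuity property. Suppose that $a_n\to a$ and $\|(\zeta_n(h_n\cdot))'\|_{L^2(dx)}\to0$. Then $z_n$ and $\delta_n$ converge, locally uniformly in $\tau$, to the corresponding quantities for the datum $\bar U_a$. In particular, the two strict inequalities at $\tau_*$ hold for all Riemann data in an open neighbourhood $\Ob$ of $a^*$. They also hold for all sufficiently small perturbations in $\mathcal D$ of any such datum. Proposition \ref{prop:attr} applies to all these solutions, with $\tau_0=\tau_*$ and $\iota=C_T\|\zeta'\|_{L^\infty}$.

\subsection{Proof of the main theorem}
We first record two consequences of \eqref{eq:V}:
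\begin{equation}\label{eq:lip}
\|\V_{a,\theta}(\cdot,t+h)-\V_{a,\theta}(\cdot,t)\|_{L^2(dx)}\le C\sqrt h,\qquad\|\V_{a,\theta}-\V_{a',\theta}\|_{\mathcal F}\le C|a-a'| .
\end{equation}
The first holds because $\|\partial_t\V_{a,\theta}\|_{L^2(dx)}\le Ct^{-1/2}$. The second holds because $\sqrt t\,|\log t|$ is bounded on $(0,T]$.

\begin{proof}[Proof of \textup{(A)}]
For $a\in\Ob$ and $\zeta=0$, Proposition \ref{prop:attr} shows that $\Theta(a)=\lim_{\tau\to\infty}\vartheta(\tau)$ exists in $\T$. The convergence is uniform in $a$, so $\Theta$ is continuous. It also gives
\[
\bigl\|S^1\bar U_a-V^a-\sigma e^{i(\Theta(a)+\omega\tau)}Y_\omega\bigr\|\le Ce^{-\gamma\tau},\qquad\tau\ge0,
\]
after enlarging $C$ to cover $\tau\le\tau_*$. Rescale by \eqref{eq:scal}, so that $e^\tau=(t+h)/h$ and $\xi=x/(t+h)$. With $\theta_h=\Theta(a)+\omega\log(1/h)$, we obtain
\[
\bigl\|S^h\bar U_a(\cdot,t)-\V_{a,\theta_h}(\cdot,t+h)\bigr\|_{L^2(dx)}\le C(t+h)^{1/2-\gamma}h^\gamma .
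\]
Now use \eqref{eq:lip}. As $h\to0$, the phase $\theta_h$ takes every value in $\T$ infinitely often.
\end{proof}

\begin{proof}[Proof of \textup{(B)}]
Let $\phi$ be bounded and continuous on $\Ob$, and let $j$ be a nonzero integer. The image of the complex measure $\phi\,e^{ij\Theta}\bar\mu$ under $a\mapsto\omega(a)$ is absolutely continuous. By the Riemann--Lebesgue lemma,
\[
\int\phi(a)\,e^{ij\theta_h(a)}\,d\bar\mu(a)\to0 .
\]
Hence the law of $(a,\theta_h(a))$ converges weakly to $\bar\mu\otimes\frac{d\theta}{2\pi}$. The map $(a,\theta)\mapsto\V_{a,\theta}$ is continuous into $\mathcal F$, so the law of $\V_{a,\theta_h(a)}$ converges to $\mathcal S\bar\mu$. By (A), the law of $S^h\bar U_a$ has the same limit.
\end{proof}

\begin{proof}[Proof of \textup{(C)}]
The measure $\mathcal S\bar\mu$ is concentrated on uniformly bounded weak solutions, whose initial values have law $\bar\mu$. So its time marginals form a statistical solution. They have no atoms for $t>0$, because $\theta\mapsto\V_{a,\theta}(\cdot,t)$ is injective for each $a$. Given a coupling $(a,a')$ of $\bar\mu$ and $\bar\mu'$, attach the same independent uniform phase to both data. The Wasserstein bound then follows from \eqref{eq:lip}.
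\end{proof}

\begin{proof}[Proof of \textup{(D)}]
Let $\eps_n,h_n\to0$, and fix a realization of $\Xi$. Write $\bar U_a+\eps_n\Xi=\bar U_{a_n}+\zeta_n$. Then $a_n\to a$ and $\|\zeta_n'\|_{L^\infty}\to0$. Proposition \ref{prop:attr} applies for large $n$, with $\iota_n\to0$.

Fix $\tau_2\ge\tau_*$. By the continuity property, $\vartheta_n(\tau_2)$ converges to its value for the datum $\bar U_a$, which is $\Theta(a)+O(e^{-\gamma\tau_2})$. Hence, for $\tau_2\le\tau<\tau_1$,
\[
X_n+|y_n|+|e^{i\vartheta_n}-e^{i\Theta(a)}|\le Ce^{-\gamma\tau_2}+o(1).
\]
For $\tau\le\tau_2$, both $X_n$ and $z_n$ are bounded, and the factor $(t+h_n)^{1/2}\le(h_ne^{\tau_2})^{1/2}$ produced by rescaling tends to zero. We rescale as in (A), use \eqref{eq:lip}, and let first $n\to\infty$ and then $\tau_2\to\infty$. This gives
\[
\bigl\|S^{h_n}(\bar U_a+\eps_n\Xi)-\V_{a,\theta_n}\bigr\|_{\mathcal F}\to0,\qquad\theta_n=\Theta(a)+\bigl(\omega(a)+\eta\,\eps_n\Xi_p(0-)\bigr)\log\frac1{h_n},
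\]
for every realization.

If $\eps_n\log(1/h_n)\to\infty$, then the law of $\theta_n$ converges to the uniform law on $\T$, by the Riemann--Lebesgue lemma. If $\eps_n\log(1/h_n)\to0$, then $\theta_n$ differs from a deterministic sequence by a term tending to zero. Both assertions follow.
\end{proof}

\section{Discussion}
The theorem shows that statistical solutions are needed, and that they suffice, to describe the limit of standard approximations of a hyperbolic system with a convex entropy. For the data considered there is no deterministic limit. There is a single law, reached by viscosity and by finite volumes alike, and it is stable in the metric used for scalar equations in \cite{FLM}.

These Riemann problems also have a classical self-similar solution. Indeed, for $s=w=0$ the flux of $u$ is a small perturbation of $u^2/2$, so it has a centred rarefaction. None of the methods converges to it. Scale invariance is recovered only in law: the dilation $(x,t)\mapsto(cx,ct)$ shifts $\theta$ by $\omega\log c$, and so preserves $\mathcal S\delta_a$.

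The threshold in (D) bears on computations. Noise as small as a power of the mesh size does not produce the statistical limit in this example. The mesh must be refined much faster than the noise is removed.

The result has clear limits. The flux is constructed, the system is not strictly hyperbolic, and the data contain a jump. For finite volume schemes the jump is spread over a fixed, possibly very large, number of cells. The noise must affect the one quantity on which the frequency depends. Whether (A)--(D) hold for the Kelvin--Helmholtz problem in gas dynamics remains open.

\appendix
\section{Appendix}
\begin{proof}[Proof of Lemma \ref{lem:methods}]
Since $F$ and $\mathbb F$ are globally Lipschitz, both methods have unique global solutions with $U-\bar U\in C(\R_+;L^1\cap L^2)$. Let $[\,\cdot\,]$ denote the difference of the values at $+\infty$ and $-\infty$. We claim that
\begin{equation}\label{eq:ent}
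\frac d{dt}\int\tfrac12\bigl(|U|^2-|\bar U|^2\bigr)dx+\bigl[\ip U{F(U)}-\Phi(U)\bigr]+\frac{\|E\|^2}\nu\le0 .
\end{equation}
For (V) this is the energy identity, with $E=-U_x$. For (F), let $F(U)+E$ be the piecewise linear interpolant of the numerical fluxes at the cell interfaces. Then the conservation law holds exactly, and $\|E\|^2\le C(\mathbb F)\kappa\sum_j|U_{j+1}-U_j|^2$. Summation by parts and entropy stability give \eqref{eq:ent}, with the last term replaced by $c\sum_j|U_{j+1}-U_j|^2$.

Now expand $\frac12|U-V|^2$, and test the conservation law with $V$. Use $[\Phi]=\int\ip{F(V)}{V_x}$ and the symmetry of $DF$. This gives
\[
\frac d{dt}\frac{\|\delta\|^2}2+\frac{\|E\|^2}\nu\le-\int\Bigl(\ip{V_x}{F(U|V)}+\ip\delta{V_t+F(V)_x}+\ip E{V_x}\Bigr)dx,
\]
and \eqref{eq:rel} follows from Young's inequality.

For \textit{(ii)}, note that $\|Z_n'\|\to0$ and that $Z_n\to0$ locally uniformly. Let $U=S^1\bar U_a$, and let $\Delta_n$ be the difference to be estimated. It tends to zero at $t=0$. For (V),
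\[
\partial_t\Delta_n+\bigl(F(U+Z_n+\Delta_n)-F(U+Z_n)\bigr)_x-\partial_x^2\Delta_n=Z_n''-\bigl(F(U+Z_n)-F(U)\bigr)_x .
\]
The last term is bounded by $C|Z_n'|+C\min(1,|Z_n|)|U_x|$. It therefore tends to zero in $L^2_{\rm loc}(\R_+;L^2)$, and the energy estimate gives the claim.

For (F), replace $Z_n$ by its cell averages, at a cost $O(\|Z_n'\|)$. The corresponding source term tends to zero in each cell. It is bounded by the neighbouring increments of $U$ and $Z_n$, so it tends to zero in $\ell^2$. Gronwall's lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:back}]
In both cases $w^0=0$, and
\[
u^0\pm s^0=\pm1+\mathsf b(x\mp t,t),
\]
where $\mathsf b$ solves Burgers' equation with end states $-6$ and $6$. Since $\mathsf b$ is nondecreasing in $x$, we have $s^0\le1$.

For (F), $\mathsf b$ is the truncation of $x/(1+t)$ to $[-6,6]$. Hence $s^0\ge1/(1+t)$. On $I$ we have $u^0=\xi$ and $s^0=e^{-\tau}$, and $p^0=0$ there for $t\ge3$. The remaining assertions are immediate, with $g=1$.

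For (V), the derivative bounds follow from monotonicity, parabolic smoothing and Oleinik's inequality. The maximum principle for $s_t+(us)_x=s_{xx}$ then gives $s^0\ge c/(1+t)$. The $L^1(dx)$ distance between $V^0$ and the inviscid rarefaction is $O(\sqrt t)$, which gives the convergence in $L^2(d\xi)$. The function $e^{x-7t}$ is a supersolution for $p^0$. So $p^0$ and, by interior regularity, its derivative are exponentially small on $I$.

Finally, with $\varsigma=x/t$, the Cole--Hopf formula gives
\[
\mathsf b=\varsigma-\frac2t\,\partial_\varsigma\log\int_\R e^{\varsigma x'/2-3|x'|-x'^2/(4t)}\,dx' .
\]
For $|\varsigma|<6$ the integral is smooth in $(\varsigma,1/t)$ up to $1/t=0$, where it equals $24/(36-\varsigma^2)$. Hence
\[
\mathsf b=\varsigma-\frac{j(\varsigma)}t+O(t^{-2}),\qquad j(\varsigma)=\frac{4\varsigma}{36-\varsigma^2},
\]
in $C^1$ on compact subsets of $(-6,6)$. This yields the expansions, with $g(\xi)=\frac12\bigl(j(\xi+1)-j(\xi-1)\bigr)$. This function is positive because $j$ is increasing.
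\end{proof}

\end{document}
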